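\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Symanzik's expansion and the optimal rate of $O(4)$ restoration\\ in lattice $\phi^4_4$ theory from flow equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattice artifacts are usually described by Symanzik's expansion in the lattice spacing $a_0$ and its logarithm. We prove this expansion for lattice $\phi^4_4$ theory, to all orders in $a_0$ and in the number of loops $l$, both for the massive theory and for the massless theory at nonexceptional momenta. Its coefficients are generated by a local continuum action, and they can be removed up to any given order by a lattice action of finite range. For mass $m>0$ the expansion converges at each loop order.

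We then determine the exact rate at which rotation invariance is restored. For $l\ge2$ it is $a_0^2\,|\log a_0m|^{l-1}$, and we compute the leading coefficient for every $l$. This improves the bound $a_0\,\cP(|\log a_0m|)$ of Borji and Kopper, in which $\cP$ is an unspecified polynomial.
\end{abstract}

\section{Introduction}

A space-time lattice gives a precise meaning to the Euclidean functional integral, but it reduces the rotation group to a finite group. Renormalization theory has to show that the correlation functions converge as the spacing $a_0$ tends to zero and that the limit is Euclidean invariant. Since computations are carried out at $a_0>0$, one also needs to know how the limit is approached.

The accepted answer is due to Symanzik \cite{Sy}. For $\phi^4_4$ theory it consists of three assertions:
\begin{itemize}
\item The renormalized $l$-loop functions have an expansion in the terms $a_0^{2j}\log^ka_0$, with $k\le l$.
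\item This expansion is reproduced by a continuum theory whose action contains, at order $a_0^{2j}$, local terms of dimension at most $4+2j$.
\item Any finite number of orders can be cancelled by adding local terms to the lattice action.
\end{itemize}

Less has been proved. Reisz \cite{Re} established the existence of the continuum limit to all loop orders, for massive and massless propagators. Adams and Lee \cite{AL} proved the expected form of the nonvanishing terms of logarithmically divergent one-loop integrals. Wieczerkowski \cite{Wi} and Keller \cite{Ke} constructed improved actions to all orders, but for continuum theories with a momentum cutoff. The work closest to ours is that of Borji and Kopper \cite{BK}, who applied the flow equations of \cite{Po,KKS} to the massive lattice theory. Their main theorem bounds the violation of $O(4)$ symmetry by $a_0$ times a polynomial in $\log a_0m$. We know of no proof of the three assertions above, to all orders, for a lattice theory.

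We prove all three here. We also obtain the optimal form of the theorem of \cite{BK}. Let $\cL_{l,n}$ be the connected amputated Schwinger (CAS) function with $l$ loops and $n$ legs, and let $f$ be the coupling constant. For $O\in O(4)$ and $l\ge2$ we show that
\[
\cL_{l,n}(p)-\cL_{l,n}(Op)=\frac{7\cdot3^{l-2}}{720}\Big(\frac f{16\pi^2}\Big)^{l}a_0^2\,|\log a_0m|^{l-1}\,\big(T_n(p)-T_n(Op)+o(1)\big).
\]
Here $T_n$ is an explicit sum of tree graphs which is not rotation invariant. The distance to the continuum limit is of order $a_0^2|\log a_0m|^{l}$ for $l\le3$, and of order $a_0^2|\log a_0m|^{l-1}$ for $l\ge4$.

We use the flow equation for one-particle irreducible (1PI) functions \cite{We,BDM}, with a rotation invariant regulator supported inside the Brillouin zone. This equation is the same on the lattice and in the continuum, so the lattice enters only through the initial condition. We propagate a complete asymptotic expansion along the flow, where one usually propagates a bound. The integration step is an elementary case of the singular asymptotics lemma \cite{BS,Me}. The principle that anomalous dimensions of irrelevant operators govern the logarithms is well known \cite{Sy,CPRV,BNW}. The low order coefficients that we need are also known (see \cite{WK,CPRV}), and we recompute them in our normalization.

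Section \ref{S2} fixes the class of actions and the flow equations. The expansion is proved in section \ref{S3}, and section \ref{S4} treats the effective action and improvement. Section \ref{S5} contains the sharp results on rotation symmetry. The massless theory is the subject of section \ref{S6}.

\section{The flow equations}\label{S2}

\subsection{Lattice actions}

The lattice is $a_0\Z^4$ and its Brillouin zone is $\cB=[-\pi/a_0,\pi/a_0]^4$. We denote by $W\subset O(4)$ the group of signed permutations of the axes, and write
\[
\hat p_\nu=\frac2{a_0}\sin\frac{a_0p_\nu}2,\qquad \omega=\hat p^2+m^2,\qquad \int_k=\int\frac{d^4k}{(2\pi)^4}.
\]
If $m>0$ we put $\mu=m$. If $m=0$, then $\mu>0$ is an arbitrary renormalization scale. Throughout,
\[
0<a_0\mu\le1,\qquad \lambda=\log\frac1{a_0\mu}.
\]
An $n$-point function is a function of $p=(p_1,\dots,p_n)\in\R^{4n}$ with $\sum p_i=0$, and $\partial^w$ acts on $p_1,\dots,p_{n-1}$. Lattice functions are extended periodically, so this covers momentum conservation modulo $2\pi/a_0$. Only even $n\ge2$ occur. The symbol $\cP$ denotes polynomials with nonnegative coefficients. They may depend on the action and on the orders $l,n,w,N$ considered, but not on any mass, cutoff or momentum.

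We call an action \emph{admissible} if it consists of the following terms.
\begin{itemize}
\item A quadratic form $K(p)=a_0^{-2}\mathsf k(a_0p,a_0^2m^2)$. The function $\mathsf k(k,v)$ is real analytic near $\R^4\times[0,1]$, and $2\pi$-periodic and $W$-invariant in $k$. On $[-\pi,\pi]^4\times[0,1]$ it satisfies $\mathsf k=k^2+v+O((k^2+v)^2)$ and $\mathsf k\ge c(k^2+v)$ for some $c>0$.
\item The four-point vertex $f+\sum_{l\ge1}\hbar^lc_l$ and the two-point vertex $\sum_{l\ge1}\hbar^l(d_l+b_l\hat p^2)$. The counterterms $b_l,c_l,d_l$ are fixed below.
\item Finitely many irrelevant vertices
\begin{equation}\label{irr}
\sum_{l\ge1}\hbar^l\beta_l\;a_0^{n-4}\,Q(\{\sin a_0p_{i,\nu}\}).
\end{equation}
Here $Q$ is a symmetric $W$-invariant homogeneous polynomial whose \emph{dimension} $n+\deg Q$ is at least $6$. The coefficient $\beta_l$ is a polynomial in $a_0^2\mu^2$ and $\lambda$, of degree at most $l$ in $\lambda$.
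\end{itemize}
The two \emph{standard actions} have no vertices (\ref{irr}), and
\[
K=\omega\,e^{\theta a_0^2\omega},\qquad\theta\in\{0,1\}.
\]
For $\theta=0$ this is the nearest neighbour action. For $\theta=1$ it is the action of \cite{BK}.

\subsection{The flow of the irreducible functions}

Fix a smooth function $r\ge0$ on $[0,\infty)$ with $r(0)>0$ and $r=0$ on $[1,\infty)$. For $\Lambda>0$ with $m\le\Lambda\le1/a_0$ set
\[
R_\Lambda(p)=\Lambda^2r\Big(\frac{p^2+m^2}{\Lambda^2}\Big),\qquad G_\Lambda=\frac1{K+R_\Lambda}\quad\text{on }\cB ,
\]
and extend $G_\Lambda$ periodically. Let $\Gamma^\Lambda_{l,n}$ and $\cL^\Lambda_{l,n}$ be the 1PI and CAS functions of order $\hbar^l$ with propagator $G_\Lambda$. By convention $\Gamma_{0,2}=K$. These functions are finite sums of integrals of smooth functions over tori. They are $W$-invariant, hence even in $p$. The function $\cL^\Lambda_{l,n}$ is the finite sum of all trees with lines $-G_\Lambda$ and vertices $\Gamma^\Lambda_{l_i,n_i}$, where $(l_i,n_i)\ne(0,2)$ and $\sum l_i=l$.

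The counterterms are determined by the conditions
\begin{equation}\label{ren}
\Gamma^{\mu}_{l,4}(0)=0,\qquad\partial_{p^2}\Gamma^{\mu}_{l,2}(0)=0,\qquad\lim_{\Lambda\downarrow m}\Gamma^\Lambda_{l,2}(0)=0\qquad(l\ge1).
\end{equation}
By $W$-invariance, the second condition makes the whole Hessian at $p=0$ vanish. If $m>0$, then $R_m=0$, so $\cL_{l,n}:=\cL^m_{l,n}$ is the CAS function without infrared cutoff. In that case (\ref{ren}) is equivalent to $\cL_4(0)=f$, $\cL_2(0)=\partial_{p^2}\cL_2(0)=0$, which are the conditions of \cite{BK}.

The generating functional of the 1PI functions satisfies \cite{We,BDM}
\[
\partial_\Lambda\Gamma=\tfrac\hbar2\,\mathrm{Tr}\,\partial_\Lambda R_\Lambda\,(\Gamma''+R_\Lambda)^{-1}.
\]
Thus $\Gamma_{0,n}$ does not depend on $\Lambda$, and for $l\ge1$
\begin{equation}\label{FE}
\Lambda\partial_\Lambda\Gamma_{l,n}(p)=\frac12\int_k\Lambda\partial_\Lambda R_\Lambda(k)\,G_\Lambda(k)\sum_{s\ge1}(-1)^s\sum_{\{I_i,l_i\}}\ \prod_{i=1}^s\Gamma_{l_i,|I_i|+2}(k_{i-1},p_{I_i},-k_i)\,G_\Lambda(k_i).
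\end{equation}
The inner sum runs over ordered partitions of $\{1,\dots,n\}$ into possibly empty sets $I_1,\dots,I_s$, and over $l_1+\dots+l_s=l-1$, with $(l_i,I_i)\ne(0,\emptyset)$. The momenta are $k_0=k$ and $k_i=k_{i-1}+\sum_{j\in I_i}p_j$.

Two properties of (\ref{FE}) will be used repeatedly. Its right side contains only loop orders smaller than $l$. Its integrand is supported in the ball $|k|\le\Lambda$, which lies inside $\cB$.

\section{Expansion in the lattice spacing}\label{S3}

\subsection{Function classes and propagator bounds}

We use the dimensionless variables
\[
u=a_0^2\Lambda^2,\qquad z=(q,y)=(p/\Lambda,\,m/\Lambda).
\]
Consider functions $F(u,z)$ of $0<u\le1$, $q$ in a Euclidean space and $|y|\le1$. We assume that they are even under $z\to-z$ and smooth in $z$, with jointly continuous derivatives. We say that $F\in\cE_d$ if there are smooth functions $F_{jk}(z)$, all of whose derivatives are polynomially bounded, such that for all $N\ge0$ and all $w$
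\begin{equation}\label{Ed}
\Big|\partial_z^w\Big(F-\sum_{0\le j<N}\sum_{k\le d}u^j\log^k\!u\;F_{jk}\Big)\Big|\le u^N(1+|\log u|)^d\,\cP(|z|).
\end{equation}
Functions of $u$ alone are included. Clearly $\cE_d\cE_{d'}\subset\cE_{d+d'}$. The class $\cE_d$ is stable under linear substitutions in $q$. It is also stable under integration over a momentum in which the function has fixed compact support.

\begin{lemma}\label{L1}
a) Let $\gamma(z)$ be smooth and even, with bounded derivatives, and let $\gamma=O(|z|^{2i})$ at $0$ for an integer $i\ge0$. Then $u^{-i}\gamma(\sqrt u\,z)\in\cE_0$.

b) The functions $\Lambda^{-2}K$ and $\Lambda^2G_\Lambda$ belong to $\cE_0$. The expansion of the latter is the formal inverse of the expansion of $\Lambda^{-2}K+r(z^2)$.
\end{lemma}

\begin{proof}
a) Let $\rho$ be $\gamma$ minus its Taylor terms of degree less than $M=2N+2i$. Then $|\partial^w\rho(z)|\le c|z|^{\max(M-|w|,0)}$. Hence $|\partial_z^w[u^{-i}\rho(\sqrt u z)]|\le u^N\cP(|z|)$.

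b) The claim for $K$ follows from a). Next, $(\Lambda^2G_\Lambda)^{-1}$ equals
\[
X=\Lambda^{-2}K+r(z^2)+\sum_{0\ne v\in\Z^4}r\big((q-2\pi v/\sqrt u)^2+y^2\big).
\]
The last sum has bounded $z$-derivatives and vanishes unless $u|q|^2\ge1$. It therefore lies in $\cE_0$ and has zero expansion. By the lower bound on $\mathsf k$ and because $r(0)>0$, both $X$ and its leading coefficient $X_0=z^2+r(z^2)$ are bounded below by a positive constant. The claim follows from the identity
\[
\frac1X=\sum_{i<N}\frac{(X_0-X)^i}{X_0^{i+1}}+\frac{(X_0-X)^N}{X_0^NX}.\qedhere
\]
\end{proof}

The next lemma describes one integration of the flow equation.

\begin{lemma}\label{L2}
Let $F\in\cE_d$ and let $\sigma\ge-1$ be an integer. There is a constant $\kappa$ such that
\[
\int_u^1\frac{ds}s\,s^\sigma F(u/s,\sqrt s\,z)\;-\;\frac\kappa u\ \in\ \cE_{d+1}.
\]
One has $\kappa=0$ if $\sigma\ge0$, and also if $F(\cdot,0)=0$.
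\end{lemma}

\begin{proof}
It suffices to prove (\ref{Ed}) for $N>\sigma$, since the coefficients of such an expansion are unique. Put $M=N-\sigma$. For a smooth even function $g$, Taylor's formula gives
\[
g(\sqrt s\,z)=\sum_{i<M}s^ig^{[i]}(z)+s^M\tilde g(s,z).
\]
Here $g^{[i]}$ is the Taylor term of degree $2i$. Uniformly in $s\le1$, each $z$-derivative of $\tilde g$ is bounded by $\cP(|z|)$ times the supremum of finitely many derivatives of $g$ on the segment $[0,z]$. We apply this to the coefficients $F_{jk}$ with $j<N$, and to the remainder $\rho(u,z)$ in (\ref{Ed}). Four kinds of terms arise. The estimates below hold for all $z$-derivatives, up to a factor $\cP(|z|)$.

\smallskip\noindent
(i) After the substitution $t=u/s$, the polynomial $F_{jk}^{[i]}$ is multiplied by
\[
u^{i+\sigma}\int_u^1\frac{dt}t\,t^{j-i-\sigma}\log^kt .
\]
This is a multiple of $u^{i+\sigma}$, plus $u^j$ times a polynomial in $\log u$ of degree at most $k+1$.

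\smallskip\noindent
(ii) The function $\tilde F_{jk}$ contributes
\[
u^j\Big(\int_0^1-\int_0^u\Big)\frac{ds}s\,s^{N-j}\log^k(u/s)\,\tilde F_{jk}(s,z).
\]
The first part is $u^j$ times a polynomial in $\log u$ of degree at most $k$. The second is $O(u^N)$.

\smallskip\noindent
(iii) The polynomial $\rho^{[i]}$ contributes
\[
u^{i+\sigma}\Big(\int_0^1-\int_0^u\Big)\frac{dt}t\,t^{-i-\sigma}\rho^{[i]}(t,z).
\]
Both integrals converge because $i+\sigma<N$. The first part is $u^{i+\sigma}$ times a polynomial in $z$. The second is $O(u^N(1+|\log u|)^d)$.

\smallskip\noindent
(iv) The last term is $\int_u^1s^{N-1}\tilde\rho(u/s,s,z)\,ds=O(u^N(1+|\log u|)^{d+1})$.

\smallskip
A negative power of $u$ occurs only in (i) and (iii), for $\sigma=-1$ and $i=0$. Its coefficient is a constant which depends linearly on $F(\cdot,0)$.
\end{proof}

The counterterms depend on $a_0^2\mu^2$, so we need a slightly larger class. Let $\cF_{d,e}$ consist of the finite sums of products
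\begin{equation}\label{Fd}
\beta(a_0^2\mu^2)\,F(u,z),\qquad\beta\in\cE_i,\quad F\in\cE_{d-i},\quad0\le i\le e .
\end{equation}
We put $\cF_d=\cF_{d,d}$ and $\cF_{d,-1}=\{0\}$. Both indices add under multiplication.

Set $\tau=\log(\Lambda/\mu)$, so that $\log u=2\tau-2\lambda$. Multiplying the expansions of $\beta$ and $F$, we find for $X\in\cF_d$
\begin{equation}\label{rem}
\Big|\partial_q^w\Big(X-\sum_{j<N}a_0^{2j}X^{(j)}\Big)\Big|\le\big(a_0\max(\Lambda,\mu)\big)^{2N}(1+\lambda)^d\big(1+\max(-\tau,0)\big)^d\,\cP(|q|).
\end{equation}
The coefficients have the form
\begin{equation}\label{coef}
X^{(j)}=\Lambda^{2j}\,\Psi^{(j)}(q,x,\tau,\lambda),\qquad x=\mu/\Lambda .
\end{equation}
Here $\Psi^{(j)}$ is a polynomial in $(\tau,\lambda)$ of total degree at most $d$. Its coefficients are smooth in $q$ and $x\in[0,1]$, with polynomially bounded derivatives. If $m=0$ they are polynomials in $x$ of degree at most $2j$, and (\ref{coef}) holds for $x>1$ as well.

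\subsection{The expansion theorem}

The induction hypothesis is the following statement.

\begin{proposition}\label{P1}
For every admissible action and $m\ge0$, the conditions (\ref{ren}) determine the counterterms uniquely. As functions of $a_0^2\mu^2$, the quantities $b_l$, $c_l$, $a_0^2d_l$ belong to $\cE_l$. Moreover
\[
\Lambda^{n-4}\Gamma^\Lambda_{l,n}\in\cF_l,\qquad\Lambda^{n-4}\cL^\Lambda_{l,n}\in\cF_l .
\]
For the standard actions and $l\ge1$ one has in addition
\begin{equation}\label{fine}
\Lambda^{n-4}\Gamma^\Lambda_{l,n}-\delta_{n,4}\,c_l\in\cF_{l,l-1}\quad(n\ge4),\qquad
\Lambda^{-2}\big(\Gamma^\Lambda_{l,2}(p)-\Gamma^\Lambda_{l,2}(0)-b_l\hat p^2\big)\in\cF_{l,l-2}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $l$. The case $l=0$ is Lemma \ref{L1}.

\emph{The integrated flow.} By the induction hypothesis and Lemma \ref{L1}, the right side of (\ref{FE}) is a sum of terms $\Lambda^{4-n}\beta F$, with $\beta F\in\cF_{l-1}$ as in (\ref{Fd}). The substitution $s=\Lambda^2/\Lambda'^2$ gives
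\[
\int_\Lambda^{1/a_0}\frac{d\Lambda'}{\Lambda'}\,\Lambda'^{\,4-n}F\Big(a_0^2\Lambda'^2,\frac p{\Lambda'},\frac m{\Lambda'}\Big)=\frac{\Lambda^{4-n}}2\int_u^1\frac{ds}s\,s^\sigma F(u/s,\sqrt s\,z),\qquad\sigma=\frac{n-4}2 ,
\]
and Lemma \ref{L2} applies.

\emph{The initial condition.} At $\Lambda=1/a_0$, the function $\Gamma_{l,n}$ is the sum of the bare vertices of order $l$ and of graphs with at least one loop. These graphs contain only vertices of lower order. In lattice units their propagators are smooth, periodic and uniformly bounded. Each graph therefore equals
\[
a_0^{n-4}\beta\,\gamma(a_0p,a_0m)=\Lambda^{4-n}\beta\,u^\sigma\gamma(\sqrt u\,z),
\]
where $\beta\in\cE_{l-1}$ and $\gamma$ is smooth and even with bounded derivatives. Lemma \ref{L1}a) applies, after subtraction of $\gamma(0)$ if $n=2$. The vertices (\ref{irr}) are treated in the same way, with $\beta\in\cE_l$.

Together these two steps give
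\begin{equation}\label{step}
\Gamma^\Lambda_{l,n}=\Lambda^{4-n}X_n+\delta_{n,4}\,c_l+\delta_{n,2}\big(b_l\hat p^2+d_l+a_0^{-2}\kappa_l\big),
\end{equation}
where $X_n\in\cF_l$ and $\kappa_l(a_0^2\mu^2)\in\cE_{l-1}$ do not involve $b_l,c_l,d_l$.

\emph{The renormalization conditions.} At $\Lambda=\mu$ and $q=0$, an element of $\cF_l$ and its $q$-derivatives are functions of $a_0^2\mu^2$ of class $\cE_l$. So (\ref{ren}) determines $b_l,c_l\in\cE_l$, and then $\Lambda^{-2}b_l\hat p^2\in\cF_l$.

If $m>0$, the third condition in (\ref{ren}) gives
\[
d_l+a_0^{-2}\kappa_l=m^2\beta=\Lambda^2y^2\beta,\qquad\beta\in\cE_l .
\]
If $m=0$, then $\Lambda^2X_2|_{q=0}\to0$ as $\Lambda\to0$, and the condition reads $d_l+a_0^{-2}\kappa_l=0$. In both cases $a_0^2d_l\in\cE_l$, and (\ref{step}) lies in $\Lambda^{4-n}\cF_l$. This closes the induction. The statement on $\cL$ follows by summing trees.

\emph{Proof of (\ref{fine}).} In the absence of vertices (\ref{irr}) we have $X_n\in\cF_{l,l-1}$, which is the first claim. For $n=2$, each term of (\ref{FE}) depends on $p$ only through a single factor $\Gamma_{l_i,4}(k,p,-p,-k)$. Subtracting the value at $p=0$ removes the constant $f$ or $c_{l_i}$ from this factor. The subtracted right side therefore lies in $\Lambda^2\cF_{l-1,l-2}$, and Lemma \ref{L2} applies with $\kappa=0$. In the initial condition, one-loop graphs do not depend on $p$, and the graphs with more loops have $\beta\in\cE_{l-2}$.
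\end{proof}

We write $\Gamma^{(j)}_{l,n}$ and $\cL^{(j)}_{l,n}$ for the coefficients of $a_0^{2j}$ in the sense of (\ref{rem}). They depend on $p$ and $\Lambda$, and they are polynomials in $\lambda$ of degree at most $l$.

\begin{theorem}\label{T1}
Let $m>0$, let the action be admissible, and take $\Lambda=m$.

A) For all $l,n,w,N$, all $a_0\le1/m$ and all momenta,
\begin{equation}\label{exp}
\Big|\partial^w\Big(\cL_{l,n}(p)-\sum_{j<N}a_0^{2j}\cL^{(j)}_{l,n}(p;\lambda)\Big)\Big|\le(a_0m)^{2N}(1+\lambda)^l\,m^{4-n-|w|}\,\cP\Big(\frac{|p|}m\Big).
\end{equation}

B) For fixed $l,n,p$, the series $\sum_ja_0^{2j}\cL_{l,n}^{(j)}(p;\lambda)$ converges to $\cL_{l,n}(p)$ for all sufficiently small $a_0$.
\end{theorem}

\begin{proof}
Part A) is Proposition \ref{P1} combined with (\ref{rem}).

For B) we use two published results. A function is called constructible if it lies in the algebra generated by the globally subanalytic functions and the logarithms of the positive ones. First, if $F(t,k)$ is constructible and integrable in $k$ for each $t$, then $\int F(t,k)\,dk$ is constructible \cite[Theorem 1.3]{CM}. Second, a globally subanalytic function of one variable is given, for small $t>0$, by a convergent Laurent series in some root $t^{1/M}$ with finitely many negative powers \cite{vdD}. It follows that a constructible function of small $t>0$ is a polynomial in $\log t$ whose coefficients are such series.

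Put $m=1$ and rescale all loop momenta to $[-\pi,\pi]^4$. Apart from the vertex coefficients and a power of $a_0$, the integrand of a graph is a quotient of two functions which are analytic near a compact box in $(a_0,k)$. The denominator does not vanish for $a_0>0$. The integrand is therefore globally subanalytic, and so are its $p$-derivatives.

By induction on $l$, the counterterms and $\cL_{l,n}(p)$ are constructible functions of $a_0$. Hence $\cL_{l,n}(p)$ has a convergent expansion in the terms $a_0^{i/M}\log^ka_0$. By uniqueness of asymptotic expansions it coincides with (\ref{exp}).
\end{proof}

\section{The effective action and improvement}\label{S4}

\subsection{Continuum theories with local insertions}

Let $\eta$ be a formal parameter. Consider series $\Gamma_{l,n}=\sum_j\eta^j\Gamma^{(j)}_{l,n}$ of smooth symmetric functions, defined for all $\Lambda>0$ with $\Lambda\ge m$, and with $\Gamma^{(0)}_{0,2}=p^2+m^2$. We call such a family a \emph{regular solution} if it has the following two properties. It solves (\ref{FE}) on $\R^4$, with $\Lambda$-independent $\Gamma_{0,n}$ and $G_\Lambda=(\Gamma_{0,2}+R_\Lambda)^{-1}$. For fixed $p$ it satisfies
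\begin{equation}\label{reg}
\lim_{\Lambda\to\infty}\partial^w\Gamma^{(j)}_{l,n}(p)=0\qquad\text{whenever }n+|w|>4+2j .
\end{equation}

For each real value of $\lambda$, the expansion coefficients of a lattice theory form a regular solution. To see this, insert (\ref{rem}) into (\ref{FE}), integrated between two fixed scales, and compare the coefficients of $a_0^{2j}\lambda^k$, using Lemma \ref{L1}b). Property (\ref{reg}) follows from (\ref{coef}).

\begin{lemma}\label{L3}
Suppose that two regular solutions agree modulo $\eta^{j+1}$ at all loop orders less than $l$. Then their coefficients $\Gamma^{(j)}_{l,n}$ differ by a $\Lambda$-independent polynomial of degree at most $4+2j-n$.
\end{lemma}

\begin{proof}
The difference is independent of $\Lambda$ by (\ref{FE}). Its derivatives of order greater than $4+2j-n$ then vanish by (\ref{reg}).
\end{proof}

The lemma applies equally to solutions defined only modulo $\eta^{j+1}$. It shows that a regular solution is determined by its \emph{data} $Q^{(j)}_{l,n}$, the Taylor polynomials of degree $4+2j-n$ of $\Gamma^{(j)}_{l,n}$ at $p=0$, $\Lambda=\mu$. We regard the data as the vertices of a local action, whose terms of order $\eta^j$ have dimension at most $4+2j$.

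The next lemma identifies regular solutions with renormalized continuum theories. It is a version of the usual construction of composite operator insertions \cite{KK1,Ke}. Fix a radial function $\chi\in C_c^\infty(\R^4)$ equal to $1$ on the unit ball.

\begin{lemma}\label{L4}
Let data $Q$ with $Q^{(0)}_{0,2}=p^2+m^2$ be given. In the continuum theory with propagator $\chi(p/\Lambda_0)/(p^2+m^2+R_\Lambda)$, choose polynomial bare vertices, of dimension at most $4+2j$ at order $\eta^j$, so that the 1PI functions have the data $Q$. As $\Lambda_0\to\infty$, these functions converge to a regular solution $\Gamma[Q]$ with data $Q$.
\end{lemma}

\begin{proof}
Sum the tree level two-point vertices into the propagator $G_\Lambda$, as a formal series in $\eta$. For $\Lambda\le\Lambda_0$ we have $\chi=1$ on the support of $R_\Lambda$. Hence $\partial_\Lambda G_\Lambda=-G_\Lambda^2\,\partial_\Lambda R_\Lambda$, and (\ref{FE}) holds.

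Put $e=4+2j-n-|w|$. We claim that for every $\varrho$, uniformly in $\mu\le\Lambda\le\Lambda_0$ and $|p|\le\varrho\Lambda$,
\[
|\partial^w\Gamma^{(j)}_{l,n}|\le c\,\Lambda^e(1+\tau)^l ,
\]
and that the bare vertices obey this bound with $\Lambda=\Lambda_0$. This is clear for $l=0$, and it gives $|\partial^wG_\Lambda^{(j)}|\le c\Lambda^{2j-2-|w|}$ in the same region.

Assume the claim below order $l$. Then the differentiated right side of (\ref{FE}) is bounded by $c\Lambda^e(1+\tau)^{l-1}$. By scaling, the graphs with loops obey the same bound at $\Lambda=\Lambda_0$. For $e<0$ the bare vertex of order $l$ does not contribute, and we integrate down from $\Lambda_0$. For $e\ge0$ we integrate up from $\mu$ at $p=0$, and reach $p\ne0$ by Taylor's formula, in descending order of $|w|$. Evaluation at $\Lambda=\Lambda_0$ then bounds the bare vertex. This proves the claim.

Convergence follows by the same induction, using dominated convergence in the same integral formulas. The boundary terms for $e<0$ tend to zero. The bound passes to the limit and gives (\ref{reg}). If $m=0$, values $\Lambda<\mu$ are reached by integrating (\ref{FE}) over a compact interval.
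\end{proof}

\subsection{Symanzik's assertions}

\begin{theorem}\label{T2}
Let $m\ge0$.

A) The functions $\Gamma^{(0)}_{l,n}$ and $\cL^{(0)}_{l,n}$ are $O(4)$-invariant. They depend neither on $\lambda$ nor on the choice of the admissible action with coupling $f$.

B) For every admissible action there are $W$-invariant data $Q(\lambda)$ such that
\[
\sum_j\eta^j\,\Gamma^{(j)}=\Gamma[Q(\lambda)] .
\]
Each $Q^{(j)}_{l,n}$ is a polynomial in $\lambda$ of degree at most $l$.

C) For every $N$ there is an admissible action of finite range, with terms of dimension at most $4+2N$, for which $\Gamma^{(j)}_{l,n}=\cL^{(j)}_{l,n}=0$ for all $l,n$ and $1\le j\le N$. If $m>0$, its CAS functions converge at the rate $a_0^{2N+2}(1+\lambda)^l$.
\end{theorem}

\begin{proof}
A) Changing $\lambda$, changing the action, or rotating the momenta turns $\Gamma^{(0)}$ into another regular solution, with the same tree level and the same conditions (\ref{ren}). For $m=0$ the third condition holds for each coefficient $\Gamma^{(j)}$ by (\ref{coef}). By Lemma \ref{L3}, at the lowest order where the two solutions differ, the difference is a $\Lambda$-independent polynomial of dimension at most $4$. It vanishes by (\ref{ren}), so there is no such order.

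B) Let $Q(\lambda)$ be the data of the left side, and apply Lemmas \ref{L3} and \ref{L4}.

C) Take
\[
K=m^2+a_0^{-2}\sum_{\nu=1}^4\sum_{i=1}^{N+1}\frac2{i^2\binom{2i}i}\,(a_0\hat p_\nu)^{2i}.
\]
The coefficients are the positive Taylor coefficients of $(2\arcsin(t/2))^2$. Hence $K$ is admissible, and $K^{(j)}=0$ for $1\le j\le N$.

Suppose that $\Gamma^{(1)},\dots,\Gamma^{(N)}$ vanish below loop order $l$. Apply Lemma \ref{L3} to the lattice solution and to the $\eta$-independent solution $\Gamma^{(0)}$. It shows that, for $1\le j\le N$, the function $\Gamma^{(j)}_{l,n}$ is a $\Lambda$-independent polynomial of dimension at most $4+2j$. By (\ref{ren}) it has no terms of dimension at most $4$. Its part of degree $s$ is a sum of terms $\mu^{4+2j-n-s}\lambda^kQ(p)$, where $k\le l$ and $Q$ is symmetric and $W$-invariant. For each such term add the vertex
\[
-\hbar^l\lambda^k(a_0\mu)^{4+2j-n-s}\,a_0^{n-4}\,Q(\{\sin a_0p_{i,\nu}\}),
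\]
which has the form (\ref{irr}). At order $l$ this changes $\Gamma$ by exactly that vertex and does not affect (\ref{ren}). It cancels the given term, and otherwise alters only higher powers of $a_0$. We do this successively for $j=1,\dots,N$ and then pass to order $l+1$. The polynomials $Q$ can be taken from a finite set depending only on $N$. The statements on $\cL$ follow by summing trees.
\end{proof}

\section{Restoration of $O(4)$ symmetry}\label{S5}

\subsection{The optimal rate}

In this section the action is one of the two standard actions. For $O\in O(4)$ set
\[
\cD_{l,n}(p)=\cL_{l,n}(p)-\cL_{l,n}(Op).
\]
Equivalently, $\cD_{l,n}$ compares the theory with its copy on a rotated lattice, at equal momenta. (In \cite{BK} the comparison is made through an auxiliary theory on a rotated Brillouin zone.) For $\theta=1$ we also consider the infrared cutoff of \cite{BK}. We write $\cL^{a_0,a}_{l,n}$ and $\cD^{a_0,a}_{l,n}$ for the functions with the same bare vertices and the propagator
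\[
C^{a_0,a}=\int_{a_0^2}^{a^2}e^{-t\omega}\,dt,\qquad a_0\le a\le\infty .
\]

Put
\[
\alpha=\frac f{16\pi^2},\qquad H(p)=\sum_\nu p_\nu^4-\frac12(p^2)^2 .
\]
The polynomial $H$ is harmonic. Let $T_n$ be the sum of the amputated tree graphs with lines $-(p^2+m^2)^{-1}$, four-point vertices $f$, and exactly one two-point vertex $H$. For example,
\[
T_2=H(p),\qquad T_4=-f\sum_{i=1}^4\frac{H(p_i)}{p_i^2+m^2}.
\]

\begin{theorem}\label{T3}
Let $m>0$, $a_0\le1/m$ and $O\in O(4)$.

A) For all $l,n,w$ and all momenta,
\[
|\partial^w\cD_{l,n}(p)|\le a_0^2\,(1+\lambda)^{\max(l-1,0)}\,m^{6-n-|w|}\,\cP(|p|/m).
\]
For $l\ge2$ and fixed $p$, as $a_0\to0$,
\begin{equation}\label{sharp}
\cD_{l,n}(p)=\frac7{720}\,3^{l-2}\alpha^l\,a_0^2\,\lambda^{l-1}\big(T_n(p)-T_n(Op)\big)+O(a_0^2\lambda^{l-2}).
\end{equation}

B) Let $\nu_l=l$ for $l\le3$ and $\nu_l=l-1$ for $l\ge4$. Then
\[
|\partial^w(\cL_{l,n}-\cL^{(0)}_{l,n})(p)|\le a_0^2\,(1+\lambda)^{\nu_l}\,m^{6-n-|w|}\,\cP(|p|/m).
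\]
For $l\ge1$, the coefficient of $\lambda^l$ in $\cL^{(1)}_{l,6}$ is $10\,(\theta-\frac1{24})f^2\binom3l(-3\alpha)^l$.

C) For $\theta=1$, uniformly in $a_0\le a\le\infty$,
\[
|\partial^w\cD^{a_0,a}_{l,n}(p)|\le a_0^2\,(1+\lambda)^l\Big(\frac1a+m\Big)^{6-n-|w|}\cP\Big(\frac{a|p|}{1+am}\Big).
\]
\end{theorem}

\noindent\emph{Remark.} Let $f\ne0$. At the momenta $(p,-p,0,\dots,0)$ every line of a tree carries $0$ or $\pm p$, and all trees have the same sign. So $T_n$ equals $H(p)$ times a nowhere vanishing function of $p^2$. On the unit sphere $H$ takes the values $\frac12$ and $-\frac14$. Hence the rate in A) is attained for every $l\ge2$ and every even $n$. The rate in B) is attained as well: for $l\ge4$ by (\ref{sharp}), and for $l\le3$ by the six-point function.

\medskip
By Theorems \ref{T1} and \ref{T2}A), parts A) and B) are statements about the polynomial $\lambda\mapsto\cL^{(1)}_{l,n}$. We study it in the next three subsections, for $m\ge0$ and all $\Lambda$.

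\subsection{Running couplings}

We work modulo $\eta^2$. Write $\Lambda^{n-4}\Gamma^{(j)}_{l,n}$ in the form (\ref{coef}), and let $\Phi^{(j)}_{l,n}(q,\tau)$ be the value of $\Psi^{(j)}$ at $x=0$. We call $\Phi$ the \emph{asymptotic part} of $\Gamma$, and suppress its dependence on $\lambda$. It is well defined, because $x=e^{-\tau}$ and a polynomial in $\tau$ that tends to zero at infinity vanishes. For the same reason (\ref{FE}) implies
\begin{equation}\label{aut}
(\partial_\tau+e-q\cdot\partial_q)\,\Phi^{(j)}_{l,n}=Y^{(j)}_{l,n}(\Phi),\qquad e=4+2j-n .
\end{equation}
Here $Y$ is the right side of (\ref{FE}) at $\Lambda=1$, $m=0$. The Taylor term of degree $e$ in $q$ will be called the \emph{marginal part}.

\begin{lemma}\label{L5}
Let $Y(q,\tau)$ be a polynomial in $\tau$ with smooth coefficients. Then $(\partial_\tau+e-q\cdot\partial_q)X=Y$ has exactly one solution of the same type with prescribed marginal part at $\tau=0$.
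\end{lemma}

\begin{proof}
On Taylor terms of degree $i\le e$ the operator is $\partial_\tau+e-i$. It is invertible on polynomials in $\tau$ for $i<e$, and leaves one integration constant for $i=e$. Let $X'$ and $Y'$ be the Taylor remainders. The equation for them is equivalent to
\[
\partial_t\big[e^{et}X'(e^{-t}q,\tau+t)\big]=e^{et}Y'(e^{-t}q,\tau+t).
\]
The bracket tends to zero as $t\to\infty$. So the unique solution is $X'=-\int_0^\infty e^{et}Y'(e^{-t}q,\tau+t)\,dt$.
\end{proof}

By permutation symmetry and $W$-invariance, the marginal parts, summed over $l$ with weight $\hbar^l$, have the form
\[
\Phi^{(0)}_2:\ (1+\zeta)q^2,\qquad\Phi^{(0)}_4:\ g,\qquad\Phi^{(1)}_2:\ hH(q)+A(q^2)^2,\qquad\Phi^{(1)}_4:\ B\sum_iq_i^2,\qquad\Phi^{(1)}_6:\ 6!\,U .
\]
This defines six running couplings. By Theorem \ref{T2}A), $\zeta$ and $g$ do not depend on $\lambda$.

Let $\cI_i$ be the set of series $\sum_l\hbar^lX_l$ in which $X_l$ is a polynomial in $(\tau,\lambda)$ of degree at most $l-i$, and $X_l=0$ for $l<i$. Then $\cI_i\cI_{i'}\subset\cI_{i+i'}$, and integration in $\tau$ maps $\cI_{i+1}$ to $\cI_i$. All six couplings lie in $\cI_0$. We put $\bar g=\hbar g/16\pi^2\in\cI_1$ and denote $\partial_\tau$ by a dot.

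\begin{lemma}\label{L6}
There are constants $\gamma_1,\gamma_2$ such that
\begin{align*}
&\dot\zeta=-\tfrac16\bar g^2,\qquad\dot h=-\tfrac1{20}\bar g^2h&&\text{modulo }\cI_3,\\
&\dot g=3\bar gg,\quad\dot A=0,\quad\dot B=\gamma_1\bar gB,\quad\dot U=\bar g\big(15U+\tfrac18g^2A+\gamma_2gB\big)&&\text{modulo }\cI_2 .
\end{align*}
\end{lemma}

\begin{proof}
\emph{The equations are autonomous.} Treat the six couplings as formal parameters. By Lemma \ref{L5}, equation (\ref{aut}) has a unique solution $\Phi^*$ whose tree level consists of the marginal parts displayed above, and whose loop terms have zero marginal part at $\tau=0$. At each loop order it is a polynomial in $g$ and a formal series in $\zeta$. The term $\Phi^{*(1)}$ is linear in $(h,A,B,U)$.

The flow equation contains $\hbar$ only as a factor on its right side. So $\Phi^*$ remains a solution if series in $\hbar$, with $\zeta=O(\hbar)$, are substituted for the parameters. Also, (\ref{aut}) is invariant under translations of $\tau$. By uniqueness, $\Phi(\cdot,\tau_0+\tau)$ equals $\Phi^*(\cdot,\tau)$ evaluated at the running couplings at $\tau_0$. The derivatives of the couplings are therefore the marginal parts of $Y(\Phi^*)$ at $\tau=0$, and the $L$-loop term contributes to $\cI_L$.

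One-loop two-point graphs are constant in $q$ for $j=0$, and of degree at most two for $j=1$. So $\dot\zeta$, $\dot h$ and $\dot A$ begin at two loops. Since $b_1=0$, we have $\zeta(0)\in\cI_2$, and hence $\zeta\in\cI_1$. To the stated accuracy we may thus put $\zeta=0$ in the lowest order coefficients.

If $h=0$, then $\Phi^*$ is $O(4)$-invariant, by uniqueness. If $A=B=U=0$, the $O(4)$-average of $\Phi^{*(1)}$ vanishes, again by uniqueness. So $h$ does not mix with $A,B,U$. It remains to compute the coefficients.

\emph{One loop.} Let $I(k,\Lambda)$ be smooth, homogeneous of degree $-4$, and independent of $\Lambda$ for $|k|\ge\Lambda$. Euler's relation $\Lambda\partial_\Lambda I=-\mathrm{div}_k(kI)$ gives
\[
\int_k\Lambda\partial_\Lambda I=-\frac1{8\pi^2}\big\langle|k|^4I\big\rangle ,
\]
where the bracket is the mean over a sphere $|k|>\Lambda$. For a constant field $\phi$ the one-loop integrand is
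\[
\tfrac12\log\big(k^2+R_\Lambda+\eta A|k|^4+\tfrac12g\phi^2+30\eta U\phi^4\big).
\]
For $|k|>\Lambda$ its term in $\eta^0\phi^4$ is $-g^2/(16|k|^4)$. Its term in $\eta\phi^6$ is $-(15gU+g^3A/8)/(2|k|^4)$. This gives $\dot g$ and the stated terms of $\dot U$. The terms containing $B$ are proportional to $gB$ in $\dot B$ and to $g^2B$ in $\dot U$.

The vertex $U$ contributes only a constant to the one-loop four-point function. The contribution of $A$ to $\dot B$ comes from the second order term in $P$ of $|k|^4G_\Lambda(k)^2G_\Lambda(k+P)$. For $|k|>\Lambda$ this term is $\frac12(P\cdot\partial_k)^2|k|^{-2}$. Its spherical mean vanishes, because $|k|^{-2}$ is harmonic.

\emph{Two loops.} Take $A=B=U=0$, and let $\hat G(\xi)$ be the Fourier transform of $(k^2+R_\Lambda+\eta hH)^{-1}$ modulo $\eta^2$. Up to a constant, the one-loop four-point function is the sum over the three channel momenta $P$ of
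\[
-\frac{g^2}2\int\hat G(\xi)^2(\cos P\!\cdot\!\xi-1)\,d^4\xi .
\]
Here and below the angular integration is done first. Inserting this in (\ref{FE}), we find that the momentum dependent part of $Y_{2,2}$ is
\begin{equation}\label{sun}
-\frac{g^2}6\int\Lambda\partial_\Lambda\big[\hat G(\xi)^3\big](\cos q\!\cdot\!\xi-1)\,d^4\xi .
\end{equation}
The function $\hat G$ decreases rapidly at infinity. Its term of order $\eta^0$ is radial, and its term of order $\eta$ is $H(\xi)$ times a radial function. Up to smooth functions, these terms are the Fourier transforms of $|k|^{-2}$ and $-hH(k)|k|^{-4}$. Since $H$ is harmonic, $H(\partial)\log\xi^2=-96H(\xi)|\xi|^{-8}$, and so
\[
\hat G(\xi)=\frac1{4\pi^2\xi^2}-\eta\,\frac{6h\,H(\xi)}{\pi^2|\xi|^8}+\text{smooth}.
\]
The unit sphere has area $2\pi^2$, and on it $\langle(q\cdot\xi)^2\rangle=q^2/4$ and $\langle H(\xi)(q\cdot\xi)^4\rangle=H(q)/80$. By scaling, the radial integrals in the marginal parts of (\ref{sun}) have the form $\int_0^\infty\Lambda\partial_\Lambda\psi(\Lambda\rho)\,d\rho/\rho=-\psi(0)$. The coefficients of $q^2$ and of $\eta H(q)$ are therefore
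\[
-\frac{g^2}{12}\cdot\frac{2\pi^2}4\cdot\frac1{(4\pi^2)^3}=-\frac16\Big(\frac g{16\pi^2}\Big)^2,\qquad
-\frac{g^2}{48}\cdot\frac{2\pi^2}{80}\cdot\frac{6h}{\pi^2(4\pi^2)^2}=-\frac h{20}\Big(\frac g{16\pi^2}\Big)^2.\qedhere
\]
\end{proof}

\subsection{Matching at the lattice scale}

The boundary values of $h,A,B,U$ are known at $\tau=\lambda$, where $\log u=0$. At $x=0$ and $\tau=\lambda$, the coefficient $\Psi^{(j)}$ of a product (\ref{Fd}) is the leading coefficient of $\beta$ times $F_{j0}(q,0)$. For an element of $\cF_{l,e}$ it therefore has degree at most $e$ in $\lambda$.

Let $b(\lambda)$ be the coefficient of $a_0^0$ in $\sum\hbar^lb_l$, and recall that $\hat p^2=p^2-\frac{a_0^2}{12}\big(H+\frac12(p^2)^2\big)+O(a_0^4)$. Then (\ref{fine}) gives
\begin{equation}\label{match}
\zeta(\lambda)=b(\lambda),\qquad h(\lambda)=-\tfrac1{12}\big(1+b(\lambda)\big)\qquad\text{modulo }\cI_2 .
\end{equation}
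In particular $b\in\cI_1$. With $A_0=\theta-\frac1{24}$, (\ref{fine}) also gives
\[
A(\lambda)=A_0,\qquad B(\lambda)=U(\lambda)=0\qquad\text{modulo }\cI_1 .
\]

We now solve the equations of Lemma \ref{L6} order by order in $\hbar$. Since $g(0)=f+O(\hbar)$, we have $g(\tau)=f/(1-3\hbar\alpha\tau)$ modulo $\cI_1$. Hence
\[
J:=\int_0^\lambda\bar g^2\,d\tau=\sum_{l\ge2}\hbar^l\,3^{l-2}\alpha^l\lambda^{l-1}\qquad\text{modulo }\cI_2 .
\]
Modulo $\cI_2$ we have $\zeta(\lambda)=-J/6$. Since $h(\tau)=-\frac1{12}$ modulo $\cI_1$, we also have $h(0)=h(\lambda)-J/240$. With (\ref{match}) this gives
\begin{equation}\label{h0}
h(0)=-\frac1{12}+\frac J{72}-\frac J{240}=-\frac1{12}+\frac7{720}\,J\qquad\text{modulo }\cI_2 .
\end{equation}
Modulo $\cI_1$ the remaining equations are solved by
\[
A=A_0,\qquad B=0,\qquad U(\tau)=-\frac{A_0}{72}\,g(\tau)^2\Big(1-\frac{g(\tau)^3}{g(\lambda)^3}\Big),
\]
as one checks by differentiation. In particular
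\begin{equation}\label{U0}
U(0)=-\frac{A_0f^2}{72}\Big(1-(1-3\hbar\alpha\lambda)^3\Big)\qquad\text{modulo }\cI_1 .
\end{equation}

\subsection{Proof of Theorem \ref{T3}, parts A and B}\label{S54}

\begin{proof}
For $k\ge1$ let $X_k$ be the coefficient of $\lambda^k$ in $\Gamma^{(1)}$. At order $\eta$ the flow equation is linear, with coefficients that are $O(4)$-invariant and independent of $\lambda$. Let $X$ be either $X_k$ or $X_k-X_k\circ O$. Then $\Gamma^{(0)}+\eta X$ is a regular solution modulo $\eta^2$.

By Lemma \ref{L3}, at the lowest loop order at which $X$ is nonzero, it is a $\Lambda$-independent polynomial of dimension at most $6$. By (\ref{ren}) and evenness, it is homogeneous of dimension $6$. It therefore equals the marginal part of its own asymptotic part. So this lowest order, and the value of $X$ at this order, can be read off from the coefficient of $\lambda^k$ in $(h,A,B,U)$ at $\tau=0$.

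For $X_k-X_k\circ O$ only $h$ matters. By (\ref{h0}) this difference vanishes below loop order $k+1$. At order $k+1$ it is the two-point vertex
\[
\frac7{720}\,3^{k-1}\alpha^{k+1}\big(H(p)-H(Op)\big).
\]
By (\ref{h0}) and (\ref{U0}), $X_k$ itself vanishes below order $k$. At order $k$ it is the constant six-point vertex $10A_0f^2\binom3k(-3\alpha)^k$, which is zero for $k\ge4$.

The coefficient of $\lambda^k$ in $\cL^{(1)}$ is the sum of the trees with one vertex $X_k$, all other vertices $\Gamma^{(0)}$, and lines $-G_\Lambda^{(0)}$. The last two are $O(4)$-invariant. So $\cL^{(1)}_{l,n}(p)-\cL^{(1)}_{l,n}(Op)$ has degree at most $\max(l-1,0)$ in $\lambda$, and $\cL^{(1)}_{l,n}$ has degree at most $\nu_l$. At $\Lambda=m$ the top coefficients are those stated in the theorem. Parts A) and B) now follow from (\ref{exp}) with $N=2$, since $(a_0m)^2(1+\lambda)^l$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{T3}, part C}

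\begin{proof}
Take $\Lambda=\max(1/a,m)$, so that $\Lambda\le1/a+m\le2\Lambda$, and choose units in which $\Lambda=1$. Then $a_0\le1\le a$ and $m\le1$, and either $a=1$ or $m=1$.

Put $\Delta=C^{a_0,a}-G_\Lambda$. By the composition law for Gaussian convolutions, $\cL^{a_0,a}_{l,n}$ is a finite sum of connected graphs with lines $\Delta$ and vertices $\cL^\Lambda_{l_i,n_i}$, where $\sum l_i\le l$. By Proposition \ref{P1}, each vertex differs from the invariant function $\cL^{(0)}_{l_i,n_i}$ by at most $a_0^2(1+\lambda)^{l_i}\cP$. That function is itself bounded by $(1+\lambda)^{l_i}\cP$, and both bounds hold for all derivatives.

Let $\omega_0=k^2+m^2$ and $\Delta_0=\int_0^{a^2}e^{-t\omega_0}dt-G^{(0)}_\Lambda$. The function $\Delta_0$ is radial. Every derivative of $\omega-\omega_0$ is bounded by $a_0^2\cP(|k|)$. Hence every derivative of $e^{-t\omega}-e^{-t\omega_0}$ is bounded by $a_0^2\cP(|k|)\cP(t)e^{-tm^2}$. Integrating in $t$ and using Lemma \ref{L1}, we obtain on $\R^4$
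\begin{equation}\label{line1}
|\partial^w(\Delta-\Delta_0)|\le a_0^2\,\cP(|k|),\qquad|\partial^w\Delta_0|\le\cP(|k|).
\end{equation}
For $|k|\ge1$ we have $\Delta_0=-e^{-a^2\omega_0}/\omega_0$. If moreover $k\in\cB$, then $\Delta=-e^{-a^2\omega}/\omega$, with $4k^2/\pi^2\le\omega\le\omega_0\le\omega+a_0^2|k|^4$. Outside $\cB$ we have $a_0|k|\ge1$. With the mean value theorem, and (\ref{line1}) for $|k|\le1$, this gives
\begin{equation}\label{line2}
|\mathbf 1_\cB\,\Delta-\Delta_0|\le c\,a_0^2\,e^{-k^2/4},\qquad|\Delta_0|\le c\,e^{-k^2/4}.
\end{equation}

In each graph choose a spanning tree, and use the momenta of the other lines as integration variables. Replace the factors one at a time by their invariant counterparts, using (\ref{line1}) on the tree and (\ref{line2}) off the tree. The derivatives $\partial^w$ act only on vertices and tree lines. The resulting integral is $O(4)$-invariant, and the error is at most $a_0^2(1+\lambda)^l\cP(|p|)$.
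\end{proof}

\section{The massless theory}\label{S6}

For $m=0$ the preceding results concern $\Lambda>0$, and it remains to remove this cutoff. A momentum configuration is \emph{nonexceptional} if no nonempty proper subset of the $p_i$ sums to zero. The argument below adapts the method of \cite{KK2}.

\begin{theorem}\label{T4}
Let $m=0$, let the action be admissible, and let $S$ be a compact set of nonexceptional configurations. There is $a_*>0$ such that, for $p\in S$ and $a_0\le a_*$, the function $\cL^\Lambda_{l,n}(p)$ and its expansion coefficients converge as $\Lambda\to0$. For all $N$ the limits satisfy
\[
\Big|\cL_{l,n}(p)-\sum_{j<N}a_0^{2j}\cL^{(j)}_{l,n}(p;\lambda)\Big|\le c\,(a_0\mu)^{2N}(1+\lambda)^l ,
\]
with $c$ independent of $a_0$ and of $p\in S$. The limit $\cL^{(0)}$ is $O(4)$-invariant, and the action of Theorem \ref{T2}C) removes the terms $1\le j\le N$. For the standard actions, the rates in Theorem \ref{T3}A), B) with $w=0$, and formula (\ref{sharp}), hold on $S$.
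\end{theorem}

\begin{proof}
Put $\mu=1$. Choose $a_*\le1$ and $\varrho>0$ such that, for $p\in S$ and $a_0\le a_*$, all nonempty proper partial sums have distance at least $\varrho$ from $(2\pi/a_0)\Z^4$.

Fix $N$. For a function $X$ of $a_0\in(0,a_*]$ with expansion coefficients $X_{jk}$, define
\[
\|X\|_l=\sum_{j<N,\,k\le l}|X_{jk}|+\sup_{a_0}\frac{\big|X-\sum_{j<N,\,k\le l}X_{jk}a_0^{2j}\lambda^k\big|}{a_0^{2N}(1+\lambda)^l}.
\]
This norm is complete, and $\|XX'\|_{l+l'}\le c\|X\|_l\|X'\|_{l'}$. For $\Lambda\le1$ and momenta $|k_i|\le\Lambda$, Proposition \ref{P1} and (\ref{rem}), (\ref{coef}) give
\begin{equation}\label{soft}
\|\cL^\Lambda_{l,s}(k)\|_l\le c\,\Lambda^{4-s}(1+|\log\Lambda|)^l,\qquad\|\partial_\Lambda G_\Lambda\|_0\le c\,\Lambda^{-3}.
\end{equation}
The function $\partial_\Lambda G_\Lambda=-G_\Lambda^2\,\partial_\Lambda R_\Lambda$ is supported within distance $\Lambda$ of $(2\pi/a_0)\Z^4$.

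Fix $l_0$, and $\Lambda_1\le1$ with $(2l_0+1)\Lambda_1<\min(\varrho,1)$. For even $s$ with $2l+s\le2l_0$, and for $\Lambda\le\Lambda_1$, consider
\[
M_{l,s}=\cL^\Lambda_{l,n+s}(p,k_1,\dots,k_s),\qquad p\in S,\quad\sum k_i=0,\quad|k_i|\le\Lambda .
\]
By Polchinski's equation \cite{Po}, $\partial_\Lambda M_{l,s}$ is the sum of $\frac12\int_k\partial_\Lambda G_\Lambda(k)\,M_{l-1,s+2}$ and of products of two CAS functions joined by a line $\partial_\Lambda G_\Lambda$. By the choice of $\Lambda_1$, the products which separate the $p_i$ vanish. The others have the form
\[
M_{l_1,s_1}\;\partial_\Lambda G_\Lambda\;\cL^\Lambda_{l_2,s_2},\qquad l_1+l_2=l,\quad s_1+s_2=s+2,\quad s_1,s_2\ge2 ,
\]
and in them all momenta other than the $p_i$ have modulus at most $\Lambda$. Since $\cL_{0,2}=0$, we have $2l_1+s_1<2l+s$.

We show by induction, upwards in $l$ and for fixed $l$ upwards in $s$, that
\[
\|\partial_\Lambda M_{l,s}\|_l\le\Lambda^{1-s}\,\cP(|\log\Lambda|),\qquad\|M_{l,s}\|_l\le\Lambda^{2-s}\,\cP(|\log\Lambda|)\quad\text{if }s\ge2 ,
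\]
where $\cP$ may now depend on $S$. Up to logarithms, the induction hypothesis and (\ref{soft}) bound the linear term by $\Lambda^4\Lambda^{-3}\Lambda^{-s}$ and the products by $\Lambda^{2-s_1}\Lambda^{-3}\Lambda^{4-s_2}$. Both equal $\Lambda^{1-s}$, which is the first bound. The second follows by integrating from $\Lambda$ to $\Lambda_1$, where the norm is bounded by Proposition \ref{P1}.

For $s=0$ the first bound is integrable at $\Lambda=0$. So $\cL^\Lambda_{l,n}(p)$ converges in $\|\cdot\|_l$, uniformly on $S$, and this proves the expansion. The remaining assertions concern its coefficients. They were proved for every $\Lambda>0$ in Theorem \ref{T2} and section \ref{S54}, and they pass to the limit. For the statements on rotations we first enlarge $S$ to an $O(4)$-invariant compact set.
\end{proof}

\section*{Concluding remarks}

At every loop order, the cutoff dependence of lattice $\phi^4_4$ theory has the form predicted by Symanzik. The leading violation of rotation symmetry comes from the single spin four operator with vertex $H$. This operator has no one-loop anomalous dimension, which explains the power $l-1$ of the logarithm. The change in the rate of convergence between three and four loops occurs because the exponent in (\ref{U0}) is the integer $3$.

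All our statements hold order by order in $\hbar$, and we have not estimated the growth of the constants with $l$. Convergence of the expansion in $a_0$ is proved only for $m>0$, with a radius that may depend on $l$, $n$ and $p$. Gauge theories are not covered: the regulator $R_\Lambda$ would break their Ward identities, and these would have to be controlled along with the expansion.

\end{document}
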